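\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cE{\mathcal{E}}
\def\ball{\mathsf{B}}
\def\walk{\mathsf{S}}
\def\core{{\rm C}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}
\def\ve{\varepsilon}
\def\ind{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Exact Coreness and $k$-Core Threshold\\ of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coreness of a node is the largest $k$ such that the node lies in a subgraph of minimum degree at least $k$. For random geometric graphs it has been known only to first order. We show that in dimension $d\ge4$ the giant $k$-core appears at mean degree $2k-g_d+o(1)$, where $g_d$ is an explicit Green function of a random walk in $\R^{d-1}$. Consequently, at large mean degree $N$, almost all nodes have coreness exactly $\lfloor (N+g_d)/2\rfloor$, unless $(N+g_d)/2$ is very close to an integer. The plane behaves differently: there the coreness exceeds $N/2$ by $N^{1/3+o(1)}$. In dimension three it is within $N^{o(1)}$ of $N/2$.
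\end{abstract}

\section{Introduction}

The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$ \citep{seidman}. The \emph{coreness} of a node, a standard measure of centrality, is the largest $k$ for which it belongs to the $k$-core. For the Erd\H{o}s--R\'enyi graph, \citet{psw} located the emergence of the $k$-core exactly, at a mean degree $k+o(k)$.

Much less is known for geometric graphs. \citet{aab} proved that, when the mean degree is much larger than the logarithm of the number of nodes, the normalized coreness converges to a functional of the sampling density $f$, equal to $f/2$ for densities of simple shape. The factor $1/2$ had appeared for the largest coreness in the plane in \citet{mcd}, and a corresponding first-order threshold for bootstrap percolation is due to \citet{fs}. For cores on lattices see \citet{hl}, and for simulations of cores destroyed by growing holes see \citet{xue}. To our knowledge, no second-order term was known for random geometric graphs in any dimension $d\ge2$.

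\subsection{Contribution}

Let $(\walk_i)_{i\ge0}$ be the random walk in $\R^{d-1}$ started at $0$ whose steps are uniform in the unit ball, and set
\[
g=g_d:=\sum_{i\ge0}\Pb(|\walk_i|\le1).
\]
This is finite exactly when $d\ge4$. We prove that the mean degree $N_c(k)$ at which the giant $k$-core appears satisfies, as $k\to\infty$,
\[
2k-N_c(k)=
\begin{cases}
k^{1/3+o(1)}, & d=2,\\
O(k^{\delta})\ \text{ for every }\delta>0, & d=3,\\
g_d+O(k^{-c}), & d\ge4.
\end{cases}
\]
For $d\ge4$, the $k$-core goes from almost empty to almost everything within a window of vanishing width. This determines the coreness of a typical node as an integer, although degrees fluctuate by $\sqrt N$. The results transfer to samples from non-uniform densities.

\subsection{Setting}

Fix $d\ge2$. Let $\ball(x,r)$ be the closed Euclidean ball and $\omega$ the volume of the unit ball of $\R^d$. We use two models.

In the \emph{Poisson model}, the nodes form a Poisson process $\cP$ of intensity $\rho=N/\omega$ on $\R^d$, and nodes at distance at most $1$ are neighbors. The mean degree is $N$. The \emph{density} of the $k$-core is the limiting fraction of the nodes in a large ball that belong to it. It is deterministic by ergodicity.

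In the \emph{sample model} of \citet{aab}, $\cX_n$ consists of $n$ independent points with density $f$, and $N=n\omega r^d$. We write $\core_r(x,\cX_n)$ for the coreness of $x$ in the graph on $\cX_n\cup\{x\}$ with connection radius $r$.

Put $D=d-1$. Points are written $x=(z,y)$ or $p=(z_p,y_p)$, with horizontal part in $\R^D$ and height in $\R$. Let $b$ be the volume of the unit ball of $\R^D$, and $a=\rho b$. Let $Q\phi(z)=\E\phi(z+\walk_1)$, and let $q_i$ be the density of $\walk_i$. Note that $bq_{i+1}(0)=\Pb(|\walk_i|\le1)$.

\subsection{Outline}

Section~\ref{sec:main} states the theorems and reduces them to deciding whether a flat boundary of the core advances or retreats. Section~\ref{sec:high} treats $d\ge4$ and is the heart of the paper. There we reveal the points near the boundary in thinner and thinner layers, bending each layer so as to cancel the fluctuations already seen. The first layer produces a bias $-(g-2)/2$ in the degree. The last layer is compared with an exactly solvable model, in which cycles of mutually supporting nodes contribute $g-1$. The sum is $g/2$. Section~\ref{sec:low} treats $d=2,3$.

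Several ideas have precedents. The boundary is a weakly pinned elastic interface, and the planar exponent is the one suggested by the collective pinning heuristic of \citet{lo}. A link between such interfaces and branching processes is known in physics \citep{ld}. Our solvable model is close to the live-edge description of linear threshold models \citep{kkt} and to Markov loop measures \citep{lejan}. Growing a hole from a rare seed is the usual mechanism of bootstrap percolation, as in \citet{fs}.

\subsection{Preliminary stochastic estimates}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\ve Y$ w.o.p.\ for every $\ve>0$. The symbol $\lesssim$ hides a constant, and $\kappa>0$ denotes a small exponent depending only on $d$, which may decrease from line to line.

Such estimates hold simultaneously over families of polynomial size in $N$. They extend to the continuous parameters below (centers, radii, heights) by bracketing with a polynomially fine net, and are always meant uniformly. Exceptional events are negligible in expectations, since all variables have polynomially bounded moments. With $\tilde\cP=\cP-\rho\,\dd p$, Bernstein's inequality gives
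\begin{equation}\label{bern}
\int\psi\,\dd\tilde\cP\prec\|\psi\|_\infty+\sqrt N\,\|\psi\|_2 .
\end{equation}

The density $q_i$ is supported in $\ball(0,i)$ and is radially non-increasing. Fourier analysis gives
\begin{equation}\label{q}
\|q_i\|_\infty\lesssim i^{-D/2},\qquad \|q_i\|_2\lesssim i^{-D/4},\qquad \|\nabla q_{i+1}\|_2\lesssim i^{-D/4-1/2}.
\end{equation}
Thus $q_i$ is a mixture of uniform laws on balls $\ball(0,R)$, with $\E R^{-D}=bq_i(0)$. By Jensen's inequality,
\begin{equation}\label{mix}
\E R^{-\alpha}\lesssim i^{-\alpha/2}\quad(0\le\alpha\le D),\qquad\text{and in particular}\quad \|\nabla Q^i\phi\|_\infty\lesssim i^{-1/2}\|\phi\|_\infty .
\end{equation}

Except in the proofs of Theorems~\ref{thm:poisson} and~\ref{thm:sample}, we replace the horizontal space by a torus $\T$. Its side is a power of two of order $N^B$, where $B\ge3$ is any fixed number. Cubes in $\T$ are dyadic, with side in $[1/N,N]$. For a cube $C$ and a ball or cube $E$, put
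\[
\av{\phi}_{C,E}=\frac1{|C|}\int_{C\cap E}\phi,\qquad \av{\phi}_C=\av{\phi}_{C,C},\qquad \epsilon(\eta)=N^{-1/2}\min(\eta^{-1/2},\eta^{-D/2}).
\]
For $|z-z_p|\le1$ let $\tau_z(p)=y_p-\sqrt{1-|z-z_p|^2}$, and define
\[
u(z,y)=\#\{p\in\cP:\ y_p>0,\ |z-z_p|\le1,\ \tau_z(p)\le y\},\qquad \Lambda(y)=\E u(z,y),\qquad W=u-\Lambda .
\]
For $y\le0$, $u(x)$ is the number of neighbors of $x$ in the upper half-space. We have $\Lambda(0)=N/2$, and $\Lambda'(y)$ equals $a(1-y^2)^{D/2}$ on $[-1,0]$ and $a$ on $[0,\infty)$.

\begin{lem}\label{lem:shell}
For heights in $[-1/2,\log^3N]$, we have $W\prec\sqrt N$ and $W(x)-W(x')\prec1+\sqrt{N|x-x'|}$. If $C$ has side $\eta$, then
\[
\av{W(\cdot,y)-W(\cdot,y')}_{C,E}\prec1+N|y-y'|\,\epsilon(\eta).
\]
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{bern}. For the third, we may assume $h=y-y'\ge1/N$. The shells $\{p:\tau_z(p)\in(y',y]\}$ belonging to $z$ and $z'$ can meet only where $|\tau_z-\tau_{z'}|\le h$. This difference depends only on $z_p$, and by strong concavity of the hemisphere its derivative in the direction $z-z'$ has modulus at least $|z-z'|$. So the overlap has volume $\lesssim\min(h,h^2/|z-z'|)$, and it is empty if $|z-z'|>2$. Average over $z,z'\in C$ and apply \eqref{bern}.
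\end{proof}

\section{Coreness and the $k$-Core Threshold}\label{sec:main}

Fix $\delta\in(0,1/10)$. For a small constant $c=c(d)>0$, define
\[
\begin{array}{lll}
d\ge4: & k_-(N)=(N+g_d)/2-N^{-c},\quad & k_+(N)=(N+g_d)/2+N^{-c},\\[2pt]
d=3: & k_-(N)=N/2-N^{\delta}, & k_+(N)=N/2+N^{\delta},\\[2pt]
d=2: & k_-(N)=N/2+cN^{1/3}, & k_+(N)=N/2+N^{1/3+\delta}.
\end{array}
\]

\begin{thm}\label{thm:poisson}
In the Poisson model, for every $A>0$ and all large enough $N$, almost surely:
\begin{itemize}
\item[(i)] if $k\ge k_+(N)$, the $k$-core has only finite components and has density at most $N^{-A}$;
\item[(ii)] if $k\le k_-(N)$, the $k$-core has an infinite component and has density at least $1-N^{-A}$.
\end{itemize}
\end{thm}

The asymptotics of $N_c(k)$, the infimum of the $N$ for which the $k$-core has an infinite component, follow by monotonicity in $N$.

Call $x$ \emph{exposed} if $f(x)>0$ and some path along which $f\le f(x)$ joins $x$ to the complement of the support of $f$. For a compactly supported density with convex super-level sets, every $x$ with $f(x)>0$ is exposed. Some such condition is needed, because the first-order limit found by \citet{aab} exceeds $f(x)/2$ inside craters of $f$.

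\begin{thm}\label{thm:sample}
Let $f$ be Lipschitz, or uniform on a bounded open set, and let $x$ be exposed. There is $c'=c'(d,\delta)>0$ such that, if $N\to\infty$ and $N\le n^{c'}$, then with probability tending to one,
\[
\lfloor k_-(Nf(x))\rfloor\le\core_r(x,\cX_n)\le\lfloor k_+(Nf(x))\rfloor .
\]
In particular, if $d\ge4$ and $(Nf(x)+g_d)/2$ stays away from the integers, then with probability tending to one,
\[
\core_r(x,\cX_n)=\Big\lfloor\frac{Nf(x)+g_d}{2}\Big\rfloor .
\]
\end{thm}

It suffices to consider $k=\lceil k_+(N)\rceil$, the \emph{subcritical} case, and $k=\lfloor k_-(N)\rfloor$, the \emph{supercritical} case. We treat them together. A pair of regions $(A,A')$ is \emph{$L$-crossable} if:
\begin{itemize}
\item (subcritical case) no $x\in\cP\setminus A$ lies in a set $S\subset\cP\cap A'$ all of whose points in $\ball(x,L)$ have at least $k$ neighbors in $S$;
\item (supercritical case) every $x\in\cP\cap A'\setminus A$ lies in a set $S\subset\cP\cap\ball(x,L)$ all of whose points have at least $k$ neighbors in $S\cup(\cP\cap A)$.
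\end{itemize}
In the first case a core retreats from $A'$ to $A$, and in the second it advances from $A$ to $A'$.

Crossability is preserved when $A$ is enlarged or $A'$ is reduced. It is also transitive: if $(A,A')$ is $L$-crossable and $(A',A'')$ is $L'$-crossable, then $(A,A'')$ is $(L+L'+1)$-crossable. Indeed, in the subcritical case the second hypothesis gives $S\cap\ball(x,L+1)\subset A'$. In the supercritical case one adds to $S$ the sets attached to its neighbors in $A'\setminus A$.

\begin{prp}\label{prp:cross}
There is $B_0=B_0(d,\delta)$, independent of $B$, such that w.o.p.\ the pair $(\{y\ge0\},\{y\ge-3\})$ in $\T\times\R$ is $N^{B_0}$-crossable.
\end{prp}

Sections~\ref{sec:high} and~\ref{sec:low} prove this proposition. We first deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $L=N^{B_0}$ and $R=L^3$. The crossing condition at $x$ involves only $\cP\cap\ball(x,L+1)$, so by taking $B$ large we can transfer it to $\R^d$. Call a site $v$ of the lattice $(R/4\sqrt d)\mathbb Z^d$ \emph{good} if:
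\begin{itemize}
\item the condition holds at all $x\in\cP\cap\ball(v,3R)$, for all pairs in a polynomially fine net of rotations and translations of the pair in Proposition~\ref{prp:cross};
\item every unit ball centered in $\ball(v,2R)$ contains more than $k$ points, and every ball of radius $1/10$ centered there contains a point.
\end{itemize}
Each site is good w.o.p., and the range of dependence is bounded in lattice units.

We use the standard Peierls estimates, together with the connectedness of outer boundaries of finite $*$-connected sets \citep{lss,dp}. For large $N$, they show that good sites have a unique infinite cluster, that the complement of this cluster has finite $*$-components, and that a given site belongs to the cluster w.o.p.

Let $v$ be good. In the supercritical case, each node $x$ with $R<|x-v|\le R+1$ lies in $A'\setminus A$ for some pair of the net with $A\cap\ball(x,L+1)\subset\ball(v,R)$. The union of the corresponding sets $S$ with $\cP\cap\ball(v,R)$ has minimum degree at least $k$. Therefore
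\begin{equation}\label{super}
\cP\cap\ball(v,R)\text{ is contained in the $k$-core of }\cP\cap\ball(v,2R),
\end{equation}
and (ii) follows.

In the subcritical case, let $S\subset\cP$ be a set whose points in $\ball(v,3R)$ all have at least $k$ neighbors in $S$. Then
\begin{equation}\label{sub}
S\cap\ball(v,R)=\emptyset\quad\Longrightarrow\quad S\cap\ball(v,2R)=\emptyset .
\end{equation}
Otherwise, let $x$ be the point of $S$ closest to $v$. Then $S\cap\ball(x,L+1)$ lies in a half-space $A'$ of the net whose boundary passes within distance $1$ of $x$, which is forbidden. So holes spread along paths of good sites.

Now delete the points in $\ball(0,R)$. If $0$ was in the infinite good cluster, \eqref{sub} shows that the $k$-core of the remaining points satisfies (i). Their law is absolutely continuous with respect to that of $\cP$. Hence (i) has positive probability, and by ergodicity it has probability one.
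\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
With probability tending to one, $\cX_n$ can be placed between Poisson processes of intensities $(1\pm n^{-1/3})nf$. Take $c'$ small. Within distance $\sqrt r$ of $x$, the sample then contains a homogeneous process of mean degree $Nf(x)-o(1/N)$. After rescaling by $1/r$ and decreasing $c$ to absorb the error, \eqref{super} gives the lower bound.

Within distance $\sqrt r$ of the path exposing $x$, the sample is contained in a homogeneous process of mean degree $Nf(x)+o(1/N)$. This tube meets polynomially many sites in $n$, and its width is at least a positive power of $n$ in lattice units. With probability tending to one, all bad $*$-clusters meeting it have size at most $\log n$, and none contains or surrounds the site nearest to either end of the path. Going around these clusters, we obtain a good path in the tube from an empty ball to $x$. By \eqref{sub}, $x$ is not in the $k$-core.

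The added node $x$ does not affect these probabilities. Indeed, if $U$ is uniform in a unit cube, the law of $\cP\cup\{U\}$ has a density with respect to that of $\cP$ which is bounded in $L^2$. We may then translate the process and the lattice by $x-U$.
\end{proof}

\section{Coreness in Dimension $d\ge4$}\label{sec:high}

In this section $D\ge3$ and $k=N/2+O(1)$. Set $s_0=\lceil N^{0.7}\rceil$, $s_{m+1}=\lceil s_m^{0.7}\rceil$ and $H=s_0/N$. Only boundedly many $s_m$ will be used.

\subsection{Demands and their level sets}

The \emph{demand} of a location $x$ with $y\le0$ is $k-u(x)$. It is the number of neighbors that $x$ needs in the lower half-space. For integers $j\in[s_0/4,6s_0]$, let
\[
Y(z,j)=\min\{y:u(z,y)\ge k-j\},\qquad Z(z,j)=k-j-\Lambda(Y(z,j)).
\]
Then $Z(z,j)=W(z,Y(z,j))$ for almost every $z$. Also $\E Z(z,j)=0$, because $\Lambda(Y(z,j))$ has a Gamma law. The field $Z$ has range of dependence $2$ in $z$. We extend it to real $j$ by linear interpolation. Lemma~\ref{lem:shell} gives
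\begin{gather}
Y(z,j)=-j/a+O_\prec(N^{-1/2}),\qquad Z(z,j)-Z(z,j')\prec\min(|j-j'|,|j-j'|^{1/2}),\label{YZ}\\
N|Y(z,j)-Y(z',j')|\prec1+|j-j'|+\sqrt{N|z-z'|}.\label{Y}
\end{gather}

The next lemma says that each value of the demand occupies almost the same volume. From now on, all levels lie in $[s_0/2,5s_0]$.

\begin{lem}\label{lem:level}
If $C$ has side $\eta$, then $\av{Z(\cdot,j)-Z(\cdot,j')}_{C,E}\prec|j-j'|\,\epsilon(\eta)$.
\end{lem}

\begin{proof}
Assume first that $\eta\le1$ and $E=C$, and put $\nu=\sqrt{N\eta}$.

\emph{A bound with an additive error.} Approximate $Y(z,j)$ by its values at the centers of the successive dyadic subcubes of $C$ containing $z$. By \eqref{Y} and Lemma~\ref{lem:shell}, each generation changes the average of $W$ by $O_\prec(1)$. At side of order $1/N$, the remaining pointwise error is $O_\prec(1)$. So $\av{Z(\cdot,j)}_C=\av{W(\cdot,Y(z_C,j))}_C+O_\prec(1)$, where $z_C$ is the center. Using Lemma~\ref{lem:shell} once more,
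\begin{equation}\label{cheap}
\av{Z(\cdot,j)-Z(\cdot,j')}_C\prec1+|j-j'|/\nu .
\end{equation}

\emph{Removing the additive error.} Let $V_C(i)=\big\langle\int_{-1/2}^0\ind_{u(\cdot,y)=i}\,\dd\Lambda(y)\big\rangle_C$. Then $V_C(k-j-1)-1=\av{Z(\cdot,j+1)-Z(\cdot,j)}_C$, so we must show that $V_C(i_0)-1\prec1/\nu$ for $i_0=k-j-1$.

Take a Schwartz function $\chi$ with $\chi(0)=1$ and Fourier transform supported in $[-1,1]$. For a subcube $C'$ of side $\eta'$, put
\[
I_{C'}(\theta)=\sum_i\chi\Big(\frac{i-i_0}\nu\Big)e^{\ii\theta(i-i_0)}V_{C'}(i).
\]
Define $I^\circ$ in the same way with $V_{C'}$ replaced by $1$. Then $V_C(i_0)-1=\frac1{2\pi}\int_{-\pi}^\pi(I_C-I^\circ)$, and $I^\circ(\theta)=0$ for $1/\nu<|\theta|\le\pi$ by Poisson summation. Summing by parts on blocks of length $\nu'=\sqrt{N\eta'}$ and using \eqref{cheap}, we get
\begin{equation}\label{blocks}
I_{C'}(\theta)-I^\circ(\theta)\prec\nu/\nu'+\nu|\theta| .
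\end{equation}
Fix $\ve>0$. By \eqref{blocks} with $C'=C$, the frequencies $|\theta|\le N^\ve/\nu$ contribute $O_\prec(N^{2\ve}/\nu)$.

For larger $|\theta|$, choose $\eta'$ with $N\eta'\theta^2\asymp N^\ve$. Then $I_C(\theta)$ is the average of $K\asymp(\nu^2\theta^2N^{-\ve})^D$ terms $I_{C'}(\theta)\prec\nu|\theta|$. Expand $\E|I_C(\theta)|^{2m}$ over $2m$-tuples of subcubes. We claim that a tuple is negligible if one of its cubes, say the first, touches none of the others.

Indeed, after Fourier inversion of $\chi$, its contribution is an integral, of polynomial total mass, of terms $\E\exp(\ii\sum_l\theta_lu(x_l))$. Here $\big||\theta_1|-|\theta|\big|\le1/\nu$ and $|x_1-x_l|\ge\eta'$ for $l\ne1$. Such a term has modulus
\[
\exp\Big(-\rho\int_{y_p>0}(1-\cos F(p))\,\dd p\Big),\qquad F=\sum_l\theta_l\ind_{\ball(x_l,1)} .
\]
For a small $c_m>0$, at least half of the unit vectors $e$ with $e_d\ge3/4$ are such that $x_1+e$ is farther than $c_m\eta'$ from all the other spheres. This follows from $|v+e|^2-1=2e\cdot v+|v|^2$ with $v=x_1-x_l$. For these $e$ and $0<t<c_m\eta'$, the values of $F$ at $x_1+(1\pm t)e$ differ by $\theta_1$. So $1-\cos F\gtrsim\theta^2$ at one of the two points. The modulus is therefore at most $\exp(-c'_mN^\ve)$, as claimed.

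Only $O(K^m)$ tuples remain. Hence $I_C(\theta)\prec\nu|\theta|K^{-1/2}\lesssim N^{D\ve/2}(\nu|\theta|)^{1-D}$. Since $D\ge3$, this integrates to $O(N^{D\ve/2}/\nu)$. As $\ve$ is arbitrary, the case $E=C$, $\eta\le1$ is proved.

\emph{The general case.} For $\eta\le1$, decompose $C\cap E$ into maximal dyadic cubes. Those of side $\eta'$ fill a fraction $O(\eta'/\eta)$ of $C$, and the remainder at scale $1/N$ is bounded by \eqref{YZ}. Summing over $\eta'$ gives the claim. For $\eta>1$, apply Hoeffding's inequality to the contributions of the unit cubes, which are centered and finitely dependent.
\end{proof}

Call a random function $J$ on $\T$ \emph{regular} if, for all unit cubes $C$,
\[
\int_C|J(z+v)-J(z)|\,\dd z\prec\sqrt N\eta+\sqrt{s_0\eta}\qquad(|v|\le\eta,\quad 1/N\le\eta\le1).
\]
Let $J_\eta$ be obtained by averaging $J$ over the cubes of side $\eta$, and write $Z(J)$ for $z\mapsto Z(z,J(z))$. No independence between $J$ and $\cP$ is required in the next lemma.

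\begin{lem}\label{lem:reg}
Let $J,J'$ be regular and $C$ a unit cube. For $\eta\le1$, $\av{Z(J)-Z(J_\eta)}_{C,E}\prec\sqrt\eta+N^{-0.15}$. If $|J-J'|\le s$ on $C$, with $1\le s\le\sqrt N$, then
\[
\av{Z(J)-Z(J')}_{C,E}\prec s^{1/2}N^{-1/4}+N^{-0.15}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:level}, replacing $J_{\eta'}$ by $J_{2\eta'}$ costs $\epsilon(\eta')\|J_{\eta'}-J_{2\eta'}\|_{L^1(C)}\prec\sqrt{\eta'}+\sqrt{s_0/N}$. Sum over $\eta'<\eta$, using \eqref{YZ} at the smallest scale. For the second bound, take $\eta\asymp s/\sqrt N$ and pass from $J_\eta$ to $J'_\eta$ at cost $s\,\epsilon(\eta)$.
\end{proof}

\subsection{The bias of the first layer}

Let $\xi=W(\cdot,0)$. To cancel this noise we displace the boundary by
\[
\Phi(z)=\sum_{i=1}^{s_0}Q^i\xi(z)=\int\gamma_z\,\dd\tilde\cP,\qquad
\gamma_z(p)=\ind_{y_p>0}\sum_{i=1}^{s_0}\Pb\big(|z+\walk_i-z_p|^2+y_p^2\le1\big).
\]
By \eqref{q}, $\gamma_z(p)$ is $O(1)$-Lipschitz in $(z,p)$ on $\{y_p>0\}$, and
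\begin{equation}\label{gamma}
\gamma_z(p)\lesssim(1+|z-z_p|)^{-1/2},\qquad \big\|\ind_{|z-z_p|\ge R}\nabla_z\gamma_z\big\|_2\lesssim(1+R)^{-1/4}.
\end{equation}
Together with \eqref{bern}, this gives
\begin{equation}\label{Phi}
\Phi\prec N^{0.675},\qquad\nabla\Phi\prec\sqrt N,\qquad (Q-1)\Phi+Q\xi=Q^{s_0+1}\xi\prec N^{-0.025}.
\end{equation}
Although $Z(z,j)$ is centered for each fixed $j$, it is not centered at the random level $t+\Phi(z)$.

\begin{lem}\label{lem:bias}
For $t\in[s_0,4s_0]$, let $\Xi=Z(t+\Phi)-\xi+(g-2)/2$. Then $Q^i\Xi\prec\sqrt{s_0}\,i^{-3/4}+N^{-\kappa}$ for $i\ge1$.
\end{lem}

\begin{proof}
Put $J=t+\Phi$ and $\alpha=1/(200d)$, and take dyadic $\eta_\pm\asymp N^{\pm\alpha}$.

\emph{Step 1: an expectation.} Let $C$ have side $\eta_-$ and center $z_0$. Let $0\le\gamma\le O(1)$ be deterministic and $O(1)$-Lipschitz on $\{y_p>0,\ |z_p-z_0|\le3\}$. Suppose that $X=t'+\int\gamma\,\dd\tilde\cP$, with $t'$ deterministic, lies w.o.p.\ in the range of levels. We claim that
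\begin{equation}\label{mecke}
\E\av{Z(\cdot,X)}_C=-\frac1b\int_{|w|\le1}\bar\gamma(w)\,\dd w+O(\eta_-),\qquad\bar\gamma(w)=\gamma\big(z_0+w,\sqrt{1-|w|^2}\big).
\end{equation}
Let $U$ be an independent uniform variable on $[0,1]$. Put $I=k-\lfloor X+U\rfloor$ and $I^p=k-\lfloor X+\gamma(p)+U\rfloor$, so that $I^p$ is the value of $I$ after adding the point $p$. Order the points counted by $u(z,\cdot)$ according to $\tau_z$. Exactly $I$ of them have fewer than $I$ predecessors. The Mecke formula \citep[Ch.~4]{lp} thus gives $\E I=\rho\int\Pb\big(u(z,\tau_z(p))<I^p\big)\dd p$, the integral being over $y_p>0$, $|z_p-z|\le1$. On the other hand, $\Lambda(Y(z,k-I))=\rho\int\ind_{u(z,\tau_z(p))<I}\,\dd p$. Subtracting,
\[
\E Z(z,X)=-\rho\int\Pb\big(I^p\le u(z,\tau_z(p))<I\big)\,\dd p .
\]
Write $p=(z+w,y+\sqrt{1-|w|^2})$. Only $|y|=O(H)$ contributes, and there $\gamma(p)=\bar\gamma(w)+O(\eta_-)$. So $I^p$ can be bounded above and below by quantities not depending on $(z,y)$, whose distance from $I$ has $U$-average $\bar\gamma(w)+O(\eta_-)$. By Lemma~\ref{lem:level}, each relevant value of $u(z,\cdot)$ occupies an interval of length $(1+o(\eta_-))/a$ on average over $z\in C$. The constraint $y_p>0$ removes only a fraction $O(H^2)$ of the $w$. This proves \eqref{mecke}.

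For $\gamma=\gamma_{z_0}$ we have $\bar\gamma(w)=\sum_{i=1}^{s_0}\Pb(|\walk_i-w|\le|w|)$. The map $w\mapsto\walk_i-w$ exchanges the two norms, so
\begin{equation}\label{half}
\frac1b\int_{|w|\le1}\bar\gamma(w)\,\dd w=\frac12\sum_{i=1}^{s_0}\Pb(|\walk_{i+1}|\le1)=\frac{g-2}2+O(s_0^{-1/2}).
\end{equation}

\emph{Step 2: reduction to scales near one.} Pointwise, $\Xi\prec\sqrt{s_0}$. By \eqref{mix}, and because $Q$ contracts the supremum norm, it suffices to bound the average of $\Xi$ on a ball $E$ of radius $R\in[1,N]$ by $\sqrt{s_0}R^{-3/2}+N^{-\kappa}$.

For $\eta\asymp R$, the function $J_\eta$ takes boundedly many values on $E$. Hoeffding's inequality, used uniformly over constant levels, shows that $Z(J_\eta)-\xi$ has average $O_\prec(\sqrt{s_0}R^{-3/2})$ on $E$. For smaller $\eta$, Lemma~\ref{lem:level} and \eqref{Phi} bound the average of $Z(J_\eta)-Z(J_{2\eta})$ by
\begin{equation}\label{scales}
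\sqrt N\eta\,\epsilon(\eta)\le\min(\eta^{1/2},\eta^{-1/2}).
\end{equation}
With Lemma~\ref{lem:reg}, these terms add up to $O_\prec(1)$. This suffices if $R\le N^{0.1}$.

If $R>N^{0.1}$, the scales outside $[\eta_-,\eta_+]$ contribute $O_\prec(N^{-\alpha/2})$. It remains to average
\[
\Psi_C=\av{Z(J_{\eta_-})-Z(J_{\eta_+})}_C\prec1
\]
over the cubes $C\subset E$ of side $\eta_+$. The cubes meeting $\partial E$ are negligible by \eqref{scales}.

\emph{Step 3: decoupling.} Apart from a fraction $O(N^{-\alpha})$, these cubes can be sorted into groups $C_1,\dots,C_K$, with $K=\lceil N^\alpha\rceil$ and mutual distances at least $N^{0.05}$. Fix a group. Let $O_l$ be the horizontal $N^{8\alpha}$-neighborhood of $C_l$, and let $\Phi^l$ be the part of the integral defining $\Phi$ that comes from $O_l\times\R$. Let $t_l-t$ be the part that comes from outside all the $O_{l'}\times\R$, evaluated at the center of $C_l$. By \eqref{gamma}, on $C_l$,
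\[
J-t_l-\Phi^l\prec\sqrt N\big(\eta_+N^{-2\alpha}+(KN^{8\alpha D})^{1/2}N^{-0.025}\big)\lesssim N^{1/2-\alpha}.
\]
By Lemma~\ref{lem:level}, replacing $J$ by $t_l+\Phi^l$ changes $\Psi_{C_l}$ by $O_\prec(N^{-\alpha/2})$.

Condition on the points outside the sets $O_l\times\R$. The modified variables are then independent, and \eqref{mecke} computes their means, one subcube of side $\eta_-$ at a time. For the term with $J_{\eta_-}$, the kernel is $\gamma_{z_0}+O(\eta_-)$ near $z_0$, so \eqref{half} applies. For the term with $J_{\eta_+}$, the kernel is the average of $\gamma_z$ over $z\in C_l$, which is $O(N^{-\alpha/2})$ by \eqref{gamma}. The means are thus $-(g-2)/2+O(N^{-\alpha/2})$. Hoeffding's inequality within each group finishes the proof.
\end{proof}

\subsection{Thinner and thinner layers}

For a function $J$ on $\T$, let $A(J)$ be the upper half-space together with all $x=(z,y)$, $y\le0$, of demand at most $J(z)$. A random region is \emph{explored} if it is obtained by finitely many rounds of revealing $\cP$ in a set determined by the points already revealed. Given the revealed points, $\cP$ is Poisson on the complement. Constructions are abandoned on the exceptional events.

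A \emph{state of order $m$} consists of regular integer-valued functions $J,M$ and a deterministic $O(\sqrt N)$-Lipschitz \emph{target} $\bar\beta$, with the following properties. We write $\beta=M-J$.
\begin{itemize}
\item[(S1)] $A(J)$ is explored, and $J,M$ are determined by the points revealed in it.
\item[(S2)] $Q^i(\beta-\bar\beta)\prec\sqrt{s_m}\,(1+i)^{-3/4}+N^{-\kappa}$ for all $i\ge0$.
\item[(S3)] Every $x=(z,y)\in A(J+\sqrt N)\setminus A(J)$ has $u(x)+M(z)+O_\prec(1)$ neighbors in $\cP\cap A(J)$. The error vanishes unless $z$ lies in a set $\cE$, determined by the revealed points, which has volume $O_\prec(N^{-0.09})$ in each unit cube.
\end{itemize}
Thus $\beta$ is the surplus of neighbors at the boundary of $A(J)$.

\begin{lem}\label{lem:state}
(a) There are states of order $0$, indexed by the integers $t\in[s_0,4s_0]$, with $J=t+\Phi+O(1)$ and target
\[
\bar\beta_0=N/2-k-(g-2)/2 .
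\]
(b) Take a state of order $m$ obtained from this lemma, and put $s=s_{m+1}$. For each deterministic $\sqrt N$-Lipschitz function $P$ with $s/2\le P\le5s$, there is a state of order $m+1$ with target $\bar\beta+(Q-1)P$ and
\[
J'=J+P+\phi+O(1),
\]
where $\phi=o(s)$ does not depend on $P$.

Adding an integer to $t$ in (a), or to $P$ in (b), adds the same integer to $J$, respectively $J'$.
\end{lem}

\begin{proof}
We first describe a rounding. Let $\psi$ have Lipschitz constant $O_\prec(\sqrt N)$, and fix a dyadic side of order $1/s_0$. On each cube $C$ of that side, let $[\psi]$ be $\lfloor\av\psi_C\rfloor$ plus the indicator of a slab of $C$, chosen so that $\av{[\psi]}_C=\av\psi_C$. Then $[\psi]$ is regular, $[\psi]-\psi=O(1)$, and $Q([\psi]-\psi)=O(1/s_0)$.

(a) Reveal the upper half-space. Set $J=t+[\Phi]$ and $\bar y=-(t+\Phi)/a$. Then reveal the rest of $A(J)$, and let $M(z)$ be the number of new points within distance $1$ of $(z,\bar y(z))$.

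The part of this unit ball between heights $\bar y(z)$ and $0$ has mass $N/2-\Lambda(\bar y(z))$. For $|z'-z|\le1$ we have $Y(z',J(z'))-\bar y(z)\prec N^{-1/2}$. So the conditional mean of $M(z)$ is
\[
\frac N2-\Lambda(\bar y(z))+\rho\int_{|z'-z|\le1}\big(\bar y(z)-Y(z',J(z'))\big)\dd z'+O_\prec(N^{-1/2}).
\]
Since $\Lambda'=a(1+O(H^2))$ at these heights, we obtain
\begin{equation}\label{M0}
M=N/2-k+QJ+QZ(J)+X+O_\prec(N^{-0.1}),
\end{equation}
where $X$ is the conditionally centered count. The layer has mass $O(s_0)$ per unit horizontal volume, so $Q^iX\prec\sqrt{s_0}(1+i)^{-3/4}$ by \eqref{bern} and \eqref{q}. By Lemma~\ref{lem:reg} and \eqref{Phi},
\[
\beta-\bar\beta_0=Q\Xi+X+(Q-1)([\Phi]-\Phi)+O_\prec(N^{-0.025}).
\]
Lemma~\ref{lem:bias} now gives (S2).

(b) Let $\phi=\sum_{0\le i<s}Q^i(\beta-\bar\beta)$. By (S2),
\begin{equation}\label{corr}
\phi\prec s_m^{0.675}+sN^{-\kappa},\qquad \beta-\bar\beta+(Q-1)\phi=Q^s(\beta-\bar\beta)\prec s_m^{-0.025}+N^{-\kappa}.
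\end{equation}
In particular $\phi=o(s)$. Put
\[
J'=M+\Big[P-\bar\beta+\sum_{1\le i<s}Q^i(\beta-\bar\beta)\Big].
\]
The function being rounded is $O(\sqrt N)$-Lipschitz, so $J'$ is regular. Moreover $J'-J=P+\phi+e>0$, where $e=O(1)$ and $Qe=O(1/s_0)$.

Reveal $A(J')\setminus A(J)$, and let $M'(z)-M(z)$ count the new points with $|z_p-z|\le1$. Since $s\lesssim N^{0.49}$, Lemma~\ref{lem:reg} shows that the conditional mean of $M'-M$ is
\begin{equation}\label{M1}
(1+O(H^2))\,Q\big(J'-J+Z(J')-Z(J)\big)=Q(J'-J)+O_\prec(N^{-0.005}).
\end{equation}
The centered count satisfies $Q^iX'\prec\sqrt s(1+i)^{-3/4}$. By \eqref{corr},
\[
M'-J'=\bar\beta+(Q-1)P+X'+(Q-1)e+O_\prec(N^{-\kappa}),
\]
which gives (S2).

We next check that $M$ and $M'$ are regular. For $\eta\le1/s_0$, each of the $O_\prec(s_0)$ layer points near a unit cube contributes $O(\eta)$ to the integral in the definition. For $\eta\ge1/s_0$, the centered counts have increments $O_\prec(\sqrt{s_0\eta})$ by \eqref{bern}. The means in \eqref{M0} and \eqref{M1} have increments $O_\prec(1+\sqrt N\eta)$, because there $Q$ is applied to functions of local oscillation $O_\prec(\sqrt N)$.

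It remains to prove (S3). In every state, $J=t+\Phi+O(s_1)$. So the locations $x$ in (S3), and the points of all layers after the first, are within vertical distance $O_\prec(N^{-1/2})$ of the graph of $\bar y$. The points of the first layer are within $O(H)$ of it. Hence a layer point $p$ is counted in $M(z)$ if and only if it is a neighbor of $x$, except possibly when
\[
\big||z-z_p|^2+(y_p-\bar y(z_p))^2-1\big|\le N^{-0.79}.
\]
Let $\cE$ be the union of these annuli. Its volume in a unit cube is $O_\prec(s_0N^{-0.79})$. Given the upper half-space, the number of annuli covering a fixed $z$ is dominated by a Poisson variable of mean $o(1)$, so it is $O_\prec(1)$.
\end{proof}

\subsection{A solvable model for the last layer}

Let $\ell$ be of the order of a fixed positive power of $N$, and let $\ball(0,\ell)\subset\Omega\subset\ball(0,\ell+1)$ in $\R^D$. Let $\theta,\varrho=1+O(\ell^{-10})$, and let $\beta$ be a deterministic function on $\Omega$ with $0\le\beta\le\ell^{0.2}$.

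Consider a Poisson process on $\Omega$ with marks in $\{0,1,2,\dots\}$. Mark $0$ has intensity $\theta\beta/b$, and each other mark has intensity $\theta/b$. Points within distance $\varrho$ are neighbors. A finite set is \emph{stable} if each of its points has at least as many neighbors in the set as its mark. The \emph{ideal core} is the union of the stable sets. Let $v(z)$ be the number of its points within distance $\varrho$ of $z$.

\begin{lem}\label{lem:ideal}
The ideal core is almost surely finite. W.o.p., for all $z\in\Omega$,
\[
v(z)=\E\sum_{1\le i<\zeta}\big(\beta(z+\walk_i)+g-1\big)+O(\ell^{7/4}),
\]
where $\zeta$ is the exit time of $z+\walk$ from $\Omega$.
\end{lem}

\begin{proof}
\emph{The Green kernel.} Let $K$ be the operator on $\Omega$ with kernel $(\theta/b)\ind_{|z-z'|\le\varrho}$. The function $\psi(z)=(\ell+3)^2-|z|^2$ satisfies $K\psi\le\psi-1/4$. By the Schur test, $\|K\|_{2\to2}\le1-c_1\ell^{-2}$ for some $c_1>0$. With \eqref{q}, this gives $K^m(z,z')\lesssim m^{-3/2}e^{-c_2m/\ell^2}$. Since $\|K^m(z,\cdot)\|_2^2=K^{2m}(z,z)$, the kernel $G=\sum_{m\ge1}K^m$ satisfies
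\begin{equation}\label{G}
\|G(z,\cdot)\|_\infty\lesssim1,\qquad\|G(z,\cdot)\|_2\lesssim\sqrt\ell,\qquad\|G(z,\cdot)\|_1\lesssim\ell^2 .
\end{equation}

By the uniform law of large numbers, for all large $t$, every $z\in\Omega$ has fewer than $(t-1)\psi(z)$ neighbors $z'$ with mark at most $t\psi(z')$. A stable set with marks bounded by $t\psi$ therefore has marks bounded by $(t-1)\psi$. Hence the ideal core is finite.

\emph{The law of the ideal core.} Fix positions $z_1,\dots,z_m$. Let $v_i$ be the degree of $z_i$ among them, and let $v(\cdot)$ be their neighbor count. The marks that make this set stable have total intensity $\prod_i(\theta/b)(\beta(z_i)+v_i)$. When added to the process, the set is the ideal core if and only if:
\begin{itemize}
\item no other point $z'$ has mark at most $v(z')$;
\item the points with larger marks, after their marks are lowered by $v$, contain no non-empty stable set.
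\end{itemize}
These events are independent. The first has probability proportional to $\prod_ie^{-K1(z_i)}$. The probability of the second does not depend on the $z_i$, because the intensity of the positive marks is invariant under shifts. By the multivariate Mecke formula, for bounded $F$,
\begin{equation}\label{laplace}
\E e^{\sum_{\rm core}F(z_i)}=\frac{\mathcal Z(e^{F-K1})}{\mathcal Z(e^{-K1})},\qquad
\mathcal Z(w)=\sum_{m\ge0}\frac1{m!}\int_{\Omega^m}\prod_{i=1}^m\frac\theta b\,w(z_i)\big(\beta(z_i)+v_i\big)\,\dd z_i .
\end{equation}

Expand the product. Each index either is a root, with weight $\beta$, or points to a neighbor. The components of the resulting directed graph are rooted trees, and cycles of at least two rooted trees. The generating function $T$ of rooted trees is the smallest non-negative solution of $T=we^{KT}$. The exponential formula gives
\begin{equation}\label{trees}
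\log\mathcal Z(w)=\frac\theta b\int\beta T+\sum_{m\ge2}\frac1m\tr(TK)^m .
\end{equation}
For $w=e^{-K1}$ we have $T=1$. Indeed $1$ is a solution, and $0\le1-T\le K(1-T)$ forces $1-T=0$.

\emph{Concentration.} Fix $z$, let $\mu=\pm\ell^{-1.6}$, and take $F=\mu\ind_{\ball(z,\varrho)}$. The function $e=(1+G)\ind_{\ball(z,\varrho)}=(b/\theta)G(z,\cdot)$ obeys the bounds \eqref{G}. Since $|\mu|\ell\to0$, the equation
\[
h=\mu e+(1+G)h^2
\]
can be solved by contraction in the norm $\|h\|_\infty+\ell^{-1/2}\|h\|_2$. The solution satisfies $\|h\|_\infty\lesssim|\mu|$, $\|h\|_2\lesssim|\mu|\sqrt\ell$ and $\|h-\mu e\|_1\lesssim\mu^2\ell^3$. Now $\log(1+h)\ge h-h^2=F+Kh$. So $1+h$ is a supersolution of the tree equation for $w=e^{F-K1}$, and $T\le1+h$ for this $w$.

Evaluate the trace term of \eqref{trees} at $1+th$, $0\le t\le1$. Its derivative in $t$ is
\[
\int h(z')\,\big(G-K+tGhG+t^2GhGhG+\cdots\big)(z',z')\,\dd z' .
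\]
By \eqref{G}, $\|Gh\|_{\infty\to\infty}\lesssim|\mu|\ell$. So the bracket equals $\mathcal L(z')+O(|\mu|\ell)$, where $\mathcal L(z')=\sum_{m\ge2}K^m(z',z')$. We conclude that
\[
\log\E e^{\mu v(z)}\le\mu\int\Big(\frac\theta b\beta+\mathcal L\Big)e+O(\mu^2\ell^{3.2})=\mu\,G\Big(\beta+\frac b\theta\mathcal L\Big)(z)+O(1).
\]
Chernoff's bound, for both signs of $\mu$, gives $v(z)=G(\beta+b\mathcal L/\theta)(z)+O(\ell^{7/4})$ w.o.p. The same argument applies to the counts in $\ball(z,\varrho\pm\ell^{-10})$, so a net makes the estimate uniform in $z$.

\emph{The mean.} At distance at least $\sqrt\ell$ from $\partial\Omega$,
\[
b\mathcal L=b\sum_{m\ge2}q_m(0)+O(\ell^{-1/4})=g-1+O(\ell^{-1/4}).
\]
Elsewhere $\mathcal L=O(1)$, and a walk started there leaves $\Omega$ in expected time $O(\ell^{3/2})$, by optional stopping applied to $\psi$. Finally, setting $\theta=\varrho=1$ changes $G$ by $O(\ell^{-6})$ as an operator on $L^\infty$. The lemma follows.
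\end{proof}

\subsection{Crossing the layers}

Let $\Delta=\bar\beta_0+g-1=(N+g)/2-k$. Then $\Delta\ge N^{-c}$ in the supercritical case and $\Delta\le-N^{-c}$ in the subcritical case. Fix $m_*=m_*(d)\ge1$ such that $s:=s_{m_*}\le N^{1/(1000d)}$, and put $\ell=s^{1/2.2}$. Call a state \emph{flat} if it is obtained from Lemma~\ref{lem:state} using only integer constants $P\in[s_{m+1},4s_{m+1}]$.

\begin{lem}\label{lem:last}
Let $c$ be small enough, and let $T=\lfloor\Delta\ell^2/3\rfloor$. For each flat state of order $m_*$, w.o.p.\ the pair $(A(J+T),A(J+T+1))$ is $3\ell$-crossable.
\end{lem}

\begin{proof}
By a union bound, it suffices to check the crossing condition at nodes $x=(z,y)$ with $|z-z_0|\le1$, for a fixed $z_0$. Let $\lambda=\ell^{0.1}$ and $\sigma^2=\E|\walk_1|^2<1$.

\emph{A depression around $z_0$.} Redo the last step in the construction of the state, adding to its constant $P$ the function
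\[
P_0(z)=\frac\lambda{\sigma^2}\big(\min(|z-z_0|,2\ell)^2-\ell^2\big).
\]
Note that $P_0=o(s)$, and $(Q-1)P_0=\lambda$ on $\ball(z_0,2\ell-1)$. Then continue with constant $P$ until an order $m$ with $s_m\le\lambda$. Since $s_{m_*+1}\asymp\ell^{1.54}$, the resulting state satisfies
\begin{equation}\label{star}
J^*=J+P_0+O(\ell^{1.6}).
\end{equation}
By (S2) and \eqref{corr}, on $\ball(z_0,2\ell-1)$ we have
\begin{equation}\label{betastar}
\beta^*=(1+o(1))\lambda,\qquad\beta^*=\bar\beta_0+\lambda+(1-Q)\phi+O(N^{-\kappa}),\qquad\|\phi\|_\infty\le\lambda .
\end{equation}

\emph{Comparison with the solvable model.} Condition on the points revealed in $A(J^*)$. Take a dyadic $\eta\asymp\ell^{-11}$, and let $\Omega$ be the union of the cubes of side $\eta$ that meet $\ball(z_0,\ell)$. Give each node $p\notin A(J^*)$ with $z_p\in\Omega$ the mark $\max(0,k-u(p)-M^*(z_p))$. Keep only the nodes with mark at most $s$.

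By Lemma~\ref{lem:reg}, above such a cube $C$ the expected number of nodes with a given positive mark is $|C|/b+O_\prec(N^{-0.15})$. For mark $0$ it is $\int_C\beta^*/b+O_\prec(N^{-0.15})$. The nodes above $C\cap\cE$ have total intensity $O_\prec(sN^{-0.09})$. All these errors are $o(\eta|C|)$. Moreover, kept nodes within horizontal distance $2$ have heights differing by $O_\prec(N^{-1/2})$. We therefore have two couplings with the solvable model for $\beta=\beta^*$, both preserving cubes and marks.
\begin{itemize}
\item With $\theta=1-\eta$ and $\varrho=1-3\sqrt D\eta$, the ideal points inject into the kept nodes not above $\cE$, and neighbors are sent to neighbors.
\item With $\theta=1+\eta$ and $\varrho=1+3\sqrt D\eta$, the kept nodes inject into the ideal points, and neighbors are sent to neighbors. Here the marks of the nodes above $\cE$ are first reset to $0$.
\end{itemize}

For $|z-z_0|\le1$, optional stopping gives $\E\zeta=\ell^2/\sigma^2+O(\ell)$. It also shows that the term $(1-Q)\phi$ of \eqref{betastar} contributes $O(\lambda)$ in Lemma~\ref{lem:ideal}. In both couplings, therefore, $v(z)=(\lambda+\Delta)\ell^2/\sigma^2+O(\ell^2N^{-\kappa})$. The exponent $\kappa$ does not depend on $c$, and we take $c<\kappa$. Adding \eqref{star}, the terms in $\lambda\ell^2$ cancel:
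\begin{equation}\label{final}
M^*(z)+v(z)=J(z)+(1+o(1))\,\Delta\ell^2/\sigma^2\qquad(|z-z_0|\le1).
\end{equation}

\emph{Supercritical case.} Let $S$ be the image of the ideal core under the first coupling. Its marks are at most $\max v=O(\lambda\ell^2)<s$, so discarding the larger marks does no harm. By (S3), every point of $S$ has at least $k$ neighbors in $S\cup A(J^*)$. By \eqref{final}, so does any node $x\in A(J+T+1)\setminus A(J+T)$ with $|z-z_0|\le1$. Within distance $1$ of $\Omega$, \eqref{star} gives $J^*\le J+O(\ell^{1.6})\le J+T$. So $S\cup\{x\}$ is the required set.

\emph{Subcritical case.} Suppose that $x\notin A(J+T)$ lies in a set $S\subset\cP\cap A(J+T+1)$ whose points in $\ball(x,3\ell)$ have at least $k$ neighbors in $S$. Outside $\Omega$, \eqref{star} gives $J^*\ge J-O(\ell^{1.6})\ge J+T+1$. So $S\setminus A(J^*)$ lies above $\Omega$, and its marks are at most $s$. By (S3), its image under the second coupling is stable. By \eqref{final}, the degree of $x$ in $S$ is then at most
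\[
u(x)+M^*(z)+v(z)+O_\prec(1)\le k-T+(1+o(1))\Delta\ell^2/\sigma^2<k,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cross} for $d\ge4$]
There are polynomially many flat states, so Lemma~\ref{lem:last} holds for all of them at once. Put $T_{m_*}=T$ and $T_m=T_{m+1}+2s_{m+1}$. We claim that $(A(J+T_m),A(J+T_m+1))$ is crossable for every flat state of order $m\le m_*$.

We argue by downward induction. The flat successors $J'$ of a state are consecutive integer translates of one function. The first is below $J+2s_{m+1}$ and the last is above $J+2s_{m+1}+1$. So the claim follows by transitivity, with $L$ multiplied by at most $N$.

In the same way, chaining the states of order $0$ shows that $(\{y\ge-2s_0/a\},\{y\ge-3s_0/a\})$ is crossable. Finally, chain at most $N$ vertical translates of this pair. We may take $B_0=m_*+4$.
\end{proof}

\section{Coreness in Dimensions Two and Three}\label{sec:low}

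Here we allow errors $N^{o(1)}$, so we can work with heights in place of demands.

\subsection{Cancelling the noise}

Let $\Gamma=N^{2/3}$ if $d=2$ and $\Gamma=\sqrt N$ if $d=3$. Call $\phi$ \emph{tame} if
\[
\phi(z)-\phi(z')\prec1+\sqrt{N|z-z'|}+\Gamma|z-z'| .
\]
A \emph{surface} is a function $h:\T\to[1,\log^3N]$ such that $ah$ is tame and the region $A_h=\{y\ge h(z)\}$ is explored. Let $U_h(z)$ be the number of points of $\cP\cap A_h$ within distance $1$ of $(z,h(z))$.

We use a tolerance $F$ and a thickness $s\ge1$ in one of three ranges:
\begin{equation}\label{ranges}
(d=3,\ F=N^\delta,\ s\le N),\quad(d=2,\ F=N^{1/3+\delta},\ s\le N),\quad(d=2,\ F=N^{0.3},\ s\le N^{0.75}).
\end{equation}
An \emph{$s$-noise} is a function $\nu$ such that $\nu(z)-\nu(z')\prec1+\sqrt{N|z-z'|}$ and $Q^i\nu\prec\sqrt s(1+i)^{-D/4}+F$ for all $i\ge0$.

\begin{lem}\label{lem:low}
(a) Let $h$ be a surface, and let $\phi$ be tame and determined by the points revealed in $A_h$, with $|\phi|\le s/2$. Let $t\in[s,4s]$, and suppose that $h'=h-(\phi+t)/a\ge1$. Then $h'$ is a surface, and $U_{h'}-U_h-(Q-1)\phi$ is an $s$-noise.

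(b) If $s>F^2$, every $s$-noise $\nu$ equals $(1-Q)\phi+O_\prec(F)$ for a tame function $\phi\prec sN^{-\delta}$ determined by $\nu$.
\end{lem}

\begin{proof}
(a) A surface oscillates by $O_\prec(N^{-1/3})$ on unit balls. Within this vertical distance of its equator, a unit ball differs from a cylinder by a volume $O_\prec(1/N)$. Hence
\[
U_h(z)=u(z,h(z))-\#\{p\in\cP:\ |z_p-z|\le1,\ 0<y_p<h(z_p)\}+O_\prec(1).
\]
It follows that
\[
U_{h'}-U_h-(Q-1)\phi=W(\cdot,h')-W(\cdot,h)+X+O_\prec(1),
\]
where $X$ is the conditionally centered count in the new layer. By \eqref{bern}, $X$ is an $s$-noise. Lemma~\ref{lem:shell} gives the pointwise bound and the bound on increments for the other terms.

To average $W(\cdot,h')-W(\cdot,h)$ on a ball of radius $R\ge1$, put $\eta_*=\max(1,(s/F^2)^{1/D})$. Replace $h$ and $h'$ by their values at the centers of successively larger cubes, up to a side $\eta_1\asymp\min(R,\eta_*)$. By Lemma~\ref{lem:shell}, the scale $\eta$ costs
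\[
1+(\sqrt{N\eta}+\Gamma\eta)\,\epsilon(\eta)\lesssim\Gamma N^{-1/2}\eta_*^{1-D/2}\le F
\]
in each of the ranges \eqref{ranges}. What remains is $O_\prec(1+s\,\epsilon(\eta_1))=O_\prec(\sqrt sR^{-D/2}+F)$. Now use \eqref{mix}.

(b) Take $\phi=\sum_{0\le i<m}Q^i\nu$ with $m=\lceil(s/F^2)^{2/D}\rceil$. Then $Q^m\nu\prec F$ and $\phi\prec mF\lesssim sN^{-\delta}$. By \eqref{mix}, the Lipschitz constant of $\phi-\nu$ is $\prec\sum_{1\le i<m}i^{-1/2}(\sqrt s\,i^{-D/4}+F)\prec\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cross} for $d=3$, and for $d=2$ in the subcritical case]
Use the first two ranges of \eqref{ranges}, with a smaller $\delta$ than in the definition of $k_\pm$. Start from $h\equiv2$, for which $U_h-N/2$ is an $N$-noise. Apply (b) and (a) alternately, with thicknesses $s_m=N^{1-m\delta/2}$ and all integers $t\in[s_m,4s_m]$. Each step cancels the previous noise up to $O_\prec(F)$. After boundedly many steps $s_m\le F^2$, and then $U_h=N/2+O_\prec(F)$.

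For such a final surface, a node in $A_{h-1/a}\setminus A_h$ has $N/2+O_\prec(F)$ neighbors in $A_h$. It has $O_\prec(1)$ further neighbors in $A_{h-1/a}$. Hence $(A_h,A_{h-1/a})$ is $1$-crossable. Increasing $t$ by $1$ lowers a surface by exactly $1/a$, so the induction used for $d\ge4$ completes the proof.
\end{proof}

\subsection{Pinning in the plane}

It remains to show that a planar core can advance when $k=N/2+cN^{1/3}$. We build its boundary from left to right, repeatedly keeping the better of two continuations.

\begin{proof}[Proof of Proposition~\ref{prp:cross} for $d=2$ in the supercritical case]
By translation, we may cross from $\{y\ge y_0\}$ to $\{y\ge y_0-3\}$, where $y_0=\frac12\log^3N$.

\emph{Controlled curves.} Given numbers $w_j$, we define a curve $h$, affine on each $[j,j+1]$, starting at $h(0)=y_0+1$ with slope $0$. Let $h_j$ be the affine extension of its $j$th piece, and write its slope as $6V_j/a$. Let $\xi_j(z)$ be the $\tilde\cP$-measure of
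\[
\{p:\ j\le z_p<j+1,\ y_p\ge h_j(z_p)\}\cap\ball\big((z,h_j(z)),1\big).
\]
Put $X_j=\int\xi_j(z)\,\dd z$ and
\[
V_{j+1}=V_j+X_j-w_j .
\]
Given the points with $z_p<j$, the variable $X_j$ is a centered Poisson integral of a function bounded by $2$. Its variance is $O(N)$, and equals $(8/3+o(1))\rho$ when the slope is $o(1)$.

\emph{Choosing between two curves.} Divide the axis into blocks of length $2\lceil N^{1/3}\rceil$. On a block, the \emph{basic} control is $w_j=\ve N^{1/3}$. The \emph{alternative} control adds $KN^{1/3}$ on the first half of the block. Start both from the same height and the same slope $o(1)$, and denote the alternative by primes.

For $K$ large, Doob's inequality shows that with probability at least $1/2$, at mid-block, $h-h'\ge c_1K$ and $-2K\le(V'-V)N^{-2/3}\le0$. While $h-h'\ge3$, the two curves use disjoint sets of points, so their increments are conditionally independent. By the martingale invariance principle, $(V'-V)N^{-2/3}$ converges during that time to a non-degenerate Brownian motion. With probability bounded below, it stays under $3$ on the second half of the block and ends above $1$. On that event $h-h'$ decreases by $O(1)$, so it does stay above $3$. Thus $V'\ge V+N^{2/3}$ at the end of the block with probability at least some $p_0>0$, independent of $\ve\le1$.

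Fix $\ve=p_0/4$. In units of $N^{2/3}$, the mean change of $V$ over a block is $-p_0/2+o(1)$ under the basic control. It is at least $p_0/2-o(1)$ if we select the continuation with the larger final slope. In both cases the changes have uniformly bounded exponential moments.

Use the basic control for $m=\lceil C_1\log N\rceil$ blocks, and then selection for $C_2m$ blocks, where $C_2$ is a large integer. By exponential martingale bounds, with probability $1-O(e^{-c_2m})$ the curve is below $y_0-4$ at the end of the first phase, and above $y_0+1$ at its right end $L_1$. The failure probability is $O(N^{-A})$ for any prescribed $A$, if $C_1$ is large.

\emph{From the curve to a subgraph.} The selected curve is one of $2^{C_2m}$, hence polynomially many, curves with deterministic controls. W.o.p.\ each of them has slopes $O(N^{-1/3}\log^{3/2}N)$ and changes of slope $O_\prec(N^{-1/2})$. Each is determined from left to right by the points above it. Closed up on $\T$ with slope $O(N^{-1/3})$, it is therefore a surface.

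Let $\varpi(z)=\frac32(1-|z|)_+^2$, which has integral $1$. On $[2,L_1-2]$,
\[
\rho\,\big|A_h\cap\ball((z,h(z)),1)\big|=\frac N2+a(1-Q)h(z)+O_\prec(1),\qquad a(1-Q)h(z)=\sum_j(w_j-X_j)\varpi(z-j-1).
\]
The $\tilde\cP$-measure of the same set is $\sum_j\xi_j(z)+O_\prec(N^{1/4})$, because $h_j(z)-h(z)\prec N^{-1/2}$ for $|z-j|\le3$. Since $\sum_j\varpi(z-j)\ge3/4$, we obtain
\[
U_h\ge\frac N2+\frac34\ve N^{1/3}+\nu-O_\prec(N^{1/4}),\qquad\nu=\sum_j\big(\xi_j-X_j\varpi(\cdot-j-1)\big).
\]
Each summand of $\nu$ has bounded support, size $O_\prec(\sqrt N)$ and integral zero. So $\nu$ is the derivative of a function of size $O_\prec(\sqrt N)$, and \eqref{mix} gives $Q^i\nu\prec\sqrt N(1+i)^{-1/2}$. Therefore $\phi=\sum_{0\le i<N^{0.4}}Q^i\nu$ is tame, $\phi\prec N^{0.7}$, and $\nu+(Q-1)\phi\prec N^{0.3}$.

Apply Lemma~\ref{lem:low}(a) to this $\phi$, in the third range of \eqref{ranges}, and then cancel the resulting noise as in the previous proof. We get a surface $h^*=h+O(N^{-1/4})$ with
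\[
U_{h^*}\ge N/2+\tfrac34\ve N^{1/3}-O_\prec(N^{0.3})\qquad\text{on }[2,L_1-2].
\]

Raising the center of the ball by a small $t>0$ gains $at-O_\prec(1+\sqrt{Nt})$ points of $A_{h^*}$ and loses at most $O(Nt^3)+O_\prec(1)$. If $t$ is bounded below, the ball contains at least $(1/2+c_3)N$ points of $A_{h^*}$. With $c=\ve/2$, every node of $A_{h^*}$ above $[2,L_1-2]$ thus has at least $k$ neighbors in $A_{h^*}$.

Let $S$ be the set of nodes of $A_{h^*}$ with $z\in[0,L_1]$ and $y<y_0$. Since $h^*>y_0$ near both ends, each point of $S$ has at least $k$ neighbors in $S\cup\{y\ge y_0\}$. The set $S$ has diameter less than $N$, and it contains all nodes with $y_0-3\le y<y_0$ above a fixed unit interval. A union bound over horizontal translates ends the proof.
\end{proof}

\section{Concluding Remarks and Discussions}

\subsection{Open questions}

In dimension three we only bound the correction by $N^{o(1)}$. There $\Pb(|\walk_i|\le1)\sim2/i$, and the displacement of the boundary becomes of order one after about $N$ steps of the walk. Truncating the series for $g$ at that point suggests $2k-N_c(k)\sim2\log k$, which we have not proved. In the plane we expect the lower bound $ck^{1/3}$ to give the correct order. We also do not know whether the density of the $k$-core is continuous in $N$ inside the window of Theorem~\ref{thm:poisson}.

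\subsection{Applications}

At an exposed point, the normalized degree estimates $f(x)$ with an error of order $N^{-1/2}$. By Theorem~\ref{thm:sample}, the estimator $2\core_r(x,\cX_n)/N$, computed from the same unweighted graph, has error $N^{-2/3+o(1)}$ for $d=2$, at most $N^{-1+o(1)}$ for $d=3$, and $O(1/N)$ for $d\ge4$. So in sparse neighborhood graphs the coreness is much more accurate than the degree. This concerns $N\le n^{c'}$, and says nothing about the larger radius $r\asymp n^{-1/(d+2)}$ at which \citet{aab} formulate their rate conjecture.

\end{document}
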